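# Chiral anomaly in a massive (1+1)-dimensional Floquet system to all orders in the electric field and at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the chiral current and the pseudo-scalar condensate of Dirac fermions in (1+1) dimensions under a periodic electric field whose frequency $\omega$ is much larger than the mass $m$. For a homogeneous field of any smooth waveform, we obtain explicit formulas containing all orders in $eE/\omega^2$ and in $mt$, and we bound their error uniformly for $0<t<\infty$. Multiphoton resonances give the condensate a logarithmic part that the van Vleck expansion misses, and they make the absorptive part of the linear response die out. A field with zero mean can leave behind a persistent chirality of order $m$ that is not analytic in the field strength. We extend the results to traveling waves, to slowly varying spatial profiles, and to parallel electric and magnetic fields in (3+1) dimensions.

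## 1. Introduction

The chiral anomaly [1,2] converts the topological charge of a gauge field into fermion chirality, which drives transport phenomena such as the chiral magnetic effect [3]. For massive fermions the conversion is incomplete, because the pseudo-scalar condensate takes up a share. The anomaly relation does not fix this share, and a dynamical calculation is needed. For constant fields the answer is governed by the Schwinger mechanism [4,5].

Fukushima, Hidaka, Shimazaki and Taya [6] studied the opposite limit of a rapidly oscillating field. Using the fourth-order van Vleck expansion in (1+1) dimensions, they found a condensate that is linear in the field and suppressed by $1/\omega^2$, and concluded that chirality production dominates. Two other expansions are available. The response linear in the electric field is known for any frequency and mass [7], including all Landau levels in (3+1) dimensions [8]. Gralla and Mizuno [9] recently used bosonization to obtain the current in an arbitrary (1+1)-dimensional field, nonlinearly in the field, as an expansion in the mass. Their expansion is controlled at times short compared with $1/m$.

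None of these expansions describes a strong drive that lasts for a long time. The Dirac spectrum is unbounded, so for every integer $n$ there is a resonant momentum $p\simeq n\omega/2$, however large $\omega$ is. These modes invalidate the expansion in $1/\omega$, and they produce secular terms in the expansions in $eE$ and $m$.

In this work we sum all the resonances. Our main results are Eqs. (22) and (23) for the chiral current and Eqs. (28) and (29) for the condensate. The only small parameter is $m/\omega$. The remainder is smaller than the natural size of the result by one power of $m/\omega$, up to logarithms, and its bound does not grow with time. For weak fields the formulas correct the leading mass effect found in Ref. [6].

Several ingredients are known. We use the resonant Floquet treatment of a driven two-level system [10], whose multiphoton couplings are Bessel functions for a sinusoidal drive [11]. Rabi oscillations of individual modes are familiar in pair production [12,13], and their sum over detunings appears in transient nutation [14]. The failure of linear response at late times was discussed for spin chains in Ref. [15], and non-analytic rectification in solids in Ref. [16]. Our low-momentum sector reduces to a quench of a complex mass, like the $\theta$-quench of Ref. [17]. To our knowledge, the resulting formulas for the two sides of the anomaly relation and their time-independent error bound are new.

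We first recall the anomaly relation and move the field into the phase of the mass. We then solve the homogeneous problem, extend it, and compare it with the three expansions above. The error estimates are proved in the appendices.

*Notations and conventions.—* We set $\hbar=c=1$, $\gamma^0=\sigma_x$, $\gamma_5=\sigma_z$, $D_\pm:=\partial_t\pm\partial_x$ and $\langle n\rangle:=\max(1,|n|)$. Bessel functions are denoted by $\mathcal J_n$. A real three-vector is written as $\mathbf a=(a_\perp,a_z)$ with $a_\perp:=a_x-ia_y$, and $\hat{\mathbf a}:=\mathbf a/|\mathbf a|$. The rotation about $\hat{\mathbf a}$ by the angle $|\mathbf a|u$ is $R_{\mathbf a}(u)$.

## 2. Basics of the chiral anomaly and the chiral rotation

### 2.1 Chiral anomaly

The chiral current $J_5^\mu=\langle\bar\psi\gamma^\mu\gamma_5\psi\rangle$ and the condensate $P=\langle\bar\psi i\gamma_5\psi\rangle$ obey

$$\partial_\mu J_5^\mu=\frac{eE}{\pi}+2mP. \tag{1}$$

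For a homogeneous field, the result of Ref. [6] reads

$$P\simeq-\frac m\pi\,\partial_t^{-2}eE,\qquad J_5^0\simeq\frac1\pi\left(\partial_t^{-1}-2m^2\partial_t^{-3}\right)eE, \tag{2}$$

where $\partial_t^{-1}$ is the antiderivative with zero mean.

### 2.2 Chiral rotation

We write the right- and left-handed components as $\psi_{\rm R/L}=e^{-i\alpha_{\rm R/L}}\phi_{\rm R/L}$ with $D_\pm\alpha_{\rm R/L}=eA^0\mp eA^1$. With $\theta:=\alpha_{\rm R}-\alpha_{\rm L}$ and $f:=e^{i\theta}$, the Dirac equation becomes

$$iD_+\phi_{\rm R}=mf\phi_{\rm L},\qquad iD_-\phi_{\rm L}=mf^*\phi_{\rm R},\qquad D_+D_-\theta=2eE. \tag{3}$$

Summing over the occupied modes, labeled by their momentum $p$, gives

$$P=-\int\frac{dp}{2\pi}\,{\rm Im}\left(2f^*\phi_{\rm R}\phi_{\rm L}^*\right). \tag{4}$$

The estimates below show that this integral converges absolutely, so no subtraction is needed.

## 3. Homogeneous fields

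### 3.1 Dirac equation and Bloch vector

Let $E(t)$ be smooth, with period $2\pi/\omega$ and zero mean, and let $\theta(t)$ be the periodic solution of $\partial_t^2\theta=2eE$. We put $t=0$ at an extremum of $\theta$ and choose $\theta(0)=0$. We define

$$e^{i\theta(t)}=\sum_nc_ne^{-in\omega t},\qquad h_n:=c_n-\delta_{n0},\qquad\lambda:=\sum_n(1+|n|)^2|h_n|. \tag{5}$$

The $h_n$ are the Fourier coefficients of $h:=f-1$. For weak fields $\lambda$ is of order $eE/\omega^2$.

We use the variables $u=\omega t$, $k=2p/\omega$ and $\mu=2m/\omega$, and a dot means $\partial_u$. For each momentum, Eq. (3) makes the unit vector $\mathbf s=\phi^\dagger\boldsymbol\sigma\phi$ precess:

$$\dot{\mathbf s}=(\mu f,k)\times\mathbf s. \tag{6}$$

The observables are $J_5^1=0$ and

$$J_5^0=\frac{\partial_t\theta}{2\pi}+\frac{\omega}{4\pi}\int dk\,s_z,\qquad P=-\frac{\omega}{4\pi}\int dk\,{\rm Im}(f^*s_\perp), \tag{7}$$

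with symmetric limits of integration. The first term of $J_5^0$ arises because a gauge-invariant cutoff acts on the kinetic momentum $p+\partial_t\theta/2$. Equations (6) and (7) imply Eq. (1).

We treat two states. The *in-vacuum* describes a field switched on at $t=0$, so that $\mathbf s(0)=\mathbf s_{\rm vac}:=-(\mu,k)/\sqrt{k^2+\mu^2}$. The *Floquet vacuum*, defined in Eq. (15) below, is exactly periodic. It is the nonperturbative counterpart of the vacuum used in Ref. [6].

We fix an arbitrary $\lambda_0$ and assume $0<\lambda\le\lambda_0$, with $\mu$ sufficiently small depending on $\lambda_0$. The constants implied by $\mathcal O$ in our error bounds depend only on $\lambda_0$. In particular, they are independent of $t$ and $n$. With $\mathcal L:=\ln(1/\mu)+|\ln\lambda|$, we call a contribution to the $k$ integrals *negligible* if it is $\mathcal O(\lambda\mu^2\mathcal L^2)$. It then changes $J_5^0$ and $P$ by $\mathcal O(\mathcal E)$, where

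$$\mathcal E:=\lambda\,\frac{m^2}{\omega}\,\mathcal L^2 .$$

### 3.2 Kick operator and Floquet Hamiltonian

We divide momentum space into zones that contain one resonance each. With $\epsilon:={\rm sgn}\,k$, let

$$(\kappa,\zeta_0):=\begin{cases}(k,\ 0)&\text{for }k^2+\mu^2\le\frac14,\\[2pt]\left(\epsilon\sqrt{k^2+\mu^2},\ \dfrac{\mu}{k+\kappa}\right)&\text{otherwise.}\end{cases} \tag{8}$$

The first case is zone $n=0$. In the second case the zone label $n\ne0$ is the integer nearest to $\kappa$. The detuning $\delta:=\kappa-n$ satisfies $|\delta|\le1/2$.

In zone $n$ we set $\phi=e^{-iK}e^{-inu\sigma_z/2}\chi$, with the kick operator

$$e^{-iK}=\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\zeta\\ \zeta^*&1\end{pmatrix}, \tag{9}$$

$$\zeta=\zeta_0+\zeta_1,\qquad\zeta_1(u):=\frac\mu2\sum_{l\ne n}\frac{h_le^{-ilu}}{\kappa-l}. \tag{10}$$

Here $\zeta_0$ diagonalizes the free Hamiltonian in the outer zones, and $\zeta_1$ removes the nonresonant harmonics. We do not expand the denominators in the momentum.

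The Bloch vector $\mathbf S$ of $\chi$ is related to $\mathbf s$ by

$$s_\perp=\frac{e^{-inu}S_\perp+2\zeta S_z-\zeta^2e^{inu}S_\perp^*}{1+|\zeta|^2},\qquad s_z=\frac{(1-|\zeta|^2)S_z-2{\rm Re}(\zeta^*e^{-inu}S_\perp)}{1+|\zeta|^2}. \tag{11}$$

It obeys $\dot{\mathbf S}=\mathbf B\times\mathbf S$, where exactly

$$\begin{aligned}B_\perp&=e^{inu}\,\frac{\mu f-2k\zeta+2i\dot\zeta-\mu f^*\zeta^2}{1+|\zeta|^2},\\ B_z&=k-n+\frac{2\mu\,{\rm Re}(f^*\zeta)-2k|\zeta|^2+2\,{\rm Im}(\zeta\dot\zeta^*)}{1+|\zeta|^2}.\end{aligned} \tag{12}$$

Appendix A shows that $\mathbf B$ is close to the static vector $\mathbf b_0:=(\mu c_n,\delta)$:

$$B_\perp-\mu c_n=\mathcal O\!\left(\frac{\mu\eta_n}{\langle n\rangle}\right),\qquad B_z-\delta=\mathcal O(\eta_n),\qquad\eta_n:=\frac{\lambda\mu^2}{\langle n\rangle}. \tag{13}$$

The $\delta$ derivatives of the left-hand sides obey the same bounds. Appendix A also shows that the exact Floquet Hamiltonian $H_{\rm F}=\mathbf b\cdot\boldsymbol\sigma/2$ satisfies all these bounds with $\mathbf B$ replaced by $\mathbf b$, and that

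$$\mathbf S(u)=M(u)R_{\mathbf b}(u)\mathbf S(0),\qquad M(u+2\pi)=M(u)=1+\mathcal O(\eta_n). \tag{14}$$

Thus the $n$-th resonance behaves as a Dirac point with the complex mass $mc_n$.

The Floquet vacuum is the state with

$$\mathbf S(0)=-\hat{\mathbf b}\quad(n=0),\qquad\mathbf S(0)=-\epsilon\,{\rm sgn}(b_z)\,\hat{\mathbf b}\quad(n\neq0). \tag{15}$$

It occupies one exact Floquet state for each momentum and reduces to the Dirac sea as $E\to0$.

### 3.3 Evolution at arbitrary times

Away from the resonances, $\mathbf S$ stays close to $\mathbf S_*:=(0,-\epsilon)$. For both states and all $u$, Appendix B gives

$$\int_{\text{zone }n}d\delta\,|\mathbf S-\mathbf S_*|=\begin{cases}\mathcal O\!\left(\lambda\mu(\mathcal L+\ln|n|)/n^2\right)&(n\ne0),\\ \mathcal O(\mu\mathcal L)&(n=0).\end{cases} \tag{16}$$

We expand Eq. (11) about $\mathbf S_*$. By Eq. (A.1), $\zeta$ is $\mathcal O(\mu/|n|)$ for $n\ne0$ and $\mathcal O(\lambda\mu)$ for $n=0$, while ${\rm Im}(f^*\zeta)=\mathcal O(\lambda\mu/\langle n\rangle^2)$. Terms containing both $\zeta$ and $\mathbf S-\mathbf S_*$ are therefore negligible. So are the terms of order $|\zeta|^2{\rm Im}(f^*\zeta)$ and $|\zeta|^2-\zeta_0^2$, which are $\mathcal O(\lambda\mu^2/\langle n\rangle^2)$. Dropping from $s_z$ a function odd in $k$, we may substitute in Eq. (7)

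$$s_z\to S_z+\epsilon,\qquad s_\perp\to e^{-inu}S_\perp-2\epsilon\zeta,\qquad dk\to d\kappa. \tag{17}$$

The last step uses $dk/d\kappa=1+\mathcal O(\mu^2)$. Since ${\rm Im}f=\mathcal O(\lambda)$, we may also put $2\zeta_0\to\mu/\kappa$ for $n\ne0$.

Next we replace $\mathbf b$ by $\mathbf b_0$. For a single mode this fails at late times, because the error in the precession angle grows linearly. After integration over $\delta$, however, that error can be absorbed into a small change of the integration variable. Appendix B uses this to prove that, for the in-vacuum, the substitution

$$\mathbf S(u)\to R_{\mathbf b_0}(u)\mathbf S_0+\left(2\epsilon\zeta_1(0)e^{-i\delta u},\,0\right) \tag{18}$$

has a negligible error at all times. Here $\mathbf S_0=\mathbf S_*$ for $n\ne0$ and $\mathbf S_0=\mathbf s_{\rm vac}$ for $n=0$. For the Floquet vacuum, $\mathbf S(u)$ may likewise be replaced by Eq. (15) with $\mathbf b\to\mathbf b_0$.

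Let $\Delta:=\mu|c_n|$ and $\Omega:=\sqrt{\delta^2+\Delta^2}$. For $n\ne0$, Rodrigues' rotation formula gives

$$R_{\mathbf b_0}\mathbf S_*=-\epsilon\left(\mu c_n\left[\frac{\delta(1-\cos\Omega u)}{\Omega^2}+i\,\frac{\sin\Omega u}\Omega\right],\ 1-\frac{\Delta^2(1-\cos\Omega u)}{\Omega^2}\right). \tag{19}$$

For $n=0$ we need only the part even in $k$, which is

$$\begin{aligned}\left[R_{\mathbf b_0}\mathbf s_{\rm vac}\right]^{\rm even}_\perp&=\frac{\mu}{\sqrt{k^2+\mu^2}}\left[-c_0+(c_0-1)\cos\Omega u+\mu^2c_0\left(|c_0|^2-{\rm Re}\,c_0\right)\frac{1-\cos\Omega u}{\Omega^2}\right],\\ \left[R_{\mathbf b_0}\mathbf s_{\rm vac}\right]^{\rm even}_z&=-\frac{\mu^2\,{\rm Im}\,c_0}{\sqrt{k^2+\mu^2}}\,\frac{\sin\Omega u}{\Omega}.\end{aligned} \tag{20}$$

### 3.4 Chiral current

The integrands $S_z+\epsilon$ obtained from Eqs. (19) and (20) are $\mathcal O(\lambda\mu^2/\langle n\rangle^2\delta^2)$ outside their zones, so each integral can be extended to the whole line. We use the Mehler–Sonine integral

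$$\int_{-\infty}^\infty d\delta\,\frac{\sin\Omega u}{\Omega}=\pi\mathcal J_0(\Delta u)\qquad(u>0) \tag{21}$$

and its integral over $u$. With $\Omega_y:=\sqrt{y^2+|c_0|^2}$, we find for the in-vacuum

$$\boxed{\begin{aligned}J_5^0={}&\frac1\pi\int_0^tdt'\,eE+\frac m2\sum_{n\neq0}{\rm sgn}(n)\,|c_n|\int_0^{2m|c_n|t}dy\,\mathcal J_0(y)\\&-\frac m\pi\,{\rm Im}\,c_0\int_0^\infty dy\,\frac{\sin(2mt\,\Omega_y)}{\Omega_y\sqrt{1+y^2}}+\mathcal O(\mathcal E).\end{aligned}} \tag{22}$$

For the Floquet vacuum, zone $0$ is odd in $k$ and zone $n$ gives $\epsilon\int d\delta\,(1-|\delta|/\Omega)=2\epsilon\Delta$. Hence

$$\boxed{J^0_{5,\rm F}=\frac1\pi\int_0^tdt'\,eE+\frac m\pi\sum_{n\ne0}{\rm sgn}(n)\,|c_n|+\mathcal O(\mathcal E).} \tag{23}$$

### 3.5 Pseudo-scalar condensate

For the in-vacuum, Eqs. (17) and (18) give in zone $n$

$$s_\perp\to e^{-inu}\left[R_{\mathbf b_0}\mathbf S_0\right]_\perp+\sum_{l\ne n}W_l-(1-\delta_{n0})\frac{\mu}{|\kappa|},\qquad W_l:=-\epsilon\mu h_l\,\frac{e^{-ilu}-e^{-i\kappa u}}{\kappa-l}. \tag{24}$$

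We integrate over $|\kappa|<\Lambda$ and collect the contribution $I_l$ of each harmonic. The gaps of width $\mathcal O(\mu^2)$ in $\kappa$ next to zone $0$ are negligible.

Take $l\ne0$ first. Separating the terms even and odd in $\kappa-l$, we get for $\Lambda\to\infty$

$$\int_{-\Lambda}^\Lambda d\kappa\,W_l=-2\mu c_le^{-ilu}\left[\ln\frac\Lambda{|l|}-F(lu)+\frac{i\pi}2{\rm sgn}(l)+o(1)\right],\qquad F(y):=\int_1^\infty\frac{dr}re^{iry}. \tag{25}$$

Inside zone $l$, we must replace $W_l$ by the first term of Eq. (24). The two have the form of Eq. (19) with $\Omega=|\delta|$ and $\Omega=\sqrt{\delta^2+\Delta^2}$, respectively, and their odd parts integrate to zero. Taking $\Omega$ as the integration variable shows that, for all $u>0$,

$$\int_{|\delta|>1/2}d\delta\left(\frac{\sin\Omega u}{\Omega}-\frac{\sin\delta u}{\delta}\right)=\mathcal O(\Delta^2).$$

By Eq. (21), the same integral over the zone is then $\pi[\mathcal J_0(\Delta u)-1]+\mathcal O(\Delta^2)$. Up to negligible terms,

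$$I_l=-2\mu c_le^{-ilu}\left[\ln\frac\Lambda{|l|}-F(lu)+\frac{i\pi}2{\rm sgn}(l)\,\mathcal J_0(\mu|c_l|u)\right]. \tag{26}$$

For $l=0$, the outer zones contribute $W_0-\mu/|\kappa|$, whose even part is $\mu[-c_0+(c_0-1)\cos\kappa u]/|\kappa|$. We compare this with Eq. (20) continued to the outer zones, where $dk/\sqrt{k^2+\mu^2}=[1+\mathcal O(\mu^2/\Omega^2)]\,d\Omega/\Omega$. The two integrals differ by $c_0$ times a real number of order $\mu^3$, plus $\mathcal O(\lambda\mu^3)$. This is negligible because ${\rm Im}(f^*c_0)=\mathcal O(\lambda)$. We may thus integrate Eq. (20) over all $k$, which gives $I_0=-2\mu[c_0\ln(2\Lambda/\mu)-Q(\mu u)]$ with

$$Q(\tau):=\int_0^\infty\frac{dy}{\sqrt{1+y^2}}\left[(c_0-1)\cos\Omega_y\tau+c_0\left(|c_0|^2-{\rm Re}\,c_0\right)\frac{1-\cos\Omega_y\tau}{\Omega_y^2}\right]. \tag{27}$$

The cutoff enters $\sum_lI_l$ only through $-2\mu f\ln(2\Lambda/\mu)$, which drops out of ${\rm Im}(f^*\sum_lI_l)$. The limit $\Lambda\to\infty$ can be taken term by term, since at fixed $u>0$ the remaining terms are dominated by a multiple of $|c_l|\ln(2+|l|)$. We arrive at

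$$\boxed{\begin{aligned}P=-\frac m\pi\,{\rm Im}\Bigg\{e^{-i\theta}\Bigg(&Q(2mt)+\sum_{n\ne0}c_ne^{-in\omega t}\bigg[\ln\frac{|n|\omega}m+F(n\omega t)\\&-\frac{i\pi}2{\rm sgn}(n)\,\mathcal J_0(2m|c_n|t)\bigg]\Bigg)\Bigg\}+\mathcal O(\mathcal E).\end{aligned}} \tag{28}$$

For the Floquet vacuum, the term $e^{-i\kappa u}$ is absent from $W_l$, and the resonant term in zone $l\ne0$ is odd in $\delta$. The integral is then a principal value, and only $\ln(\Lambda/|l|)$ survives in Eq. (26). For $l=0$, the integrand $-\mu c_0/\Omega$ gives $-2\mu c_0\ln(2\Lambda/\mu|c_0|)$. Therefore

$$\boxed{P_{\rm F}=-\frac m\pi\,{\rm Im}\Bigg\{e^{-i\theta}\Bigg(c_0\ln|c_0|+\sum_{n\ne0}c_ne^{-in\omega t}\ln\frac{|n|\omega}m\Bigg)\Bigg\}+\mathcal O(\mathcal E).} \tag{29}$$

### 3.6 Chiral anomaly

We calculated $J_5^0$ and $P$ separately, so Eq. (1) provides a check. We average Eq. (28) over a period, holding the slow functions fixed and dropping the transient $F(n\omega t)=\mathcal O(1/\omega t)$. This gives

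$$2m\overline P=m^2\sum_{n\ne0}{\rm sgn}(n)|c_n|^2\mathcal J_0(2m|c_n|t)-\frac{2m^2}\pi\,{\rm Im}\,c_0\int_0^\infty dy\,\frac{\cos(2mt\,\Omega_y)}{\sqrt{1+y^2}},$$

which is the time derivative of the mass-dependent terms in Eq. (22). The smaller mass-dependent oscillation of $J_5^0$ within a period follows by integrating Eq. (1), with an error $\mathcal O(m\mathcal E/\omega)$.

Equation (28) shows that $2mP$ is smaller than the amplitude of $eE$ by a factor of order $(m/\omega)^2\ln(\omega/m)$. The dominance of chirality production found in Ref. [6] therefore persists for strong fields and at all times.

The small term $2mP$ nevertheless accumulates. The last integral in Eq. (22) vanishes at late times and $\int_0^\infty\mathcal J_0=1$, so the mean chirality tends to

$$\overline{J_5^0}\;\to\;\frac m2\sum_{n\ge1}\left(|c_n|-|c_{-n}|\right) \tag{30}$$

up to $\mathcal O(\mathcal E)$. At fixed $eE/\omega^2$ it is not suppressed by the frequency at all. The condensate tends to Eq. (29) with $c_0\ln|c_0|$ replaced by

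$$Q(\infty)=c_0\left(|c_0|^2-{\rm Re}\,c_0\right)\frac{\arccos|c_0|}{|c_0|\sqrt{1-|c_0|^2}}.$$

Thus the in-vacuum approaches a periodic regime that differs in general from the Floquet vacuum.

As a first example, take $E=\sum_{j=1,2}E_j\cos(j\omega t+\varphi_j)$ with $z_j:=2eE_j/(j\omega)^2$ small, positive and of comparable size. The Fourier coefficients of $\theta$ are $\theta_j=-z_je^{-i\varphi_j}/2$. Let $X:={\rm Im}(\theta_2\theta_1^{*2})$. Expanding $e^{i\theta}$ to second order gives $|c_1|-|c_{-1}|\simeq-2X/|\theta_1|$ and $|c_2|-|c_{-2}|\simeq X/|\theta_2|$, while higher harmonics contribute only from third order. For $\mu\mathcal L^2\ll z_j\ll1$, Eq. (30) becomes

$$\overline{J_5^0}\simeq\frac m8\,z_1(z_1-2z_2)\sin(\varphi_2-2\varphi_1). \tag{31}$$

This is quadratic in the amplitude but odd under $E\to-E$, so no power series in the field can reproduce it. Since $J_5^0=J^1$ in (1+1) dimensions, it is also a direct electric current.

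As a second example, take $E=E_0\cos\omega t$ with any $z:=2eE_0/\omega^2$. Then $\theta=z(1-\cos\omega t)$ and $c_n=e^{iz}(-i)^n\mathcal J_n(z)$. The sum in Eq. (30) vanishes, and Eq. (29) reads

$$\begin{aligned}P_{\rm F}=\frac m\pi\Big[&\mathcal J_0(z)\sin(z\cos\omega t)\ln\frac{\omega}{m|\mathcal J_0(z)|}\\&-2\sum_{n\ge2}\mathcal J_n(z)\ln n\,\cos(n\omega t)\sin\!\left(z\cos\omega t-\frac{n\pi}2\right)\Big]+\mathcal O(\mathcal E).\end{aligned} \tag{32}$$

The large logarithm is proportional to the dressed mass $m\mathcal J_0(z)$. It can be switched off by tuning $z$ to a zero of $\mathcal J_0$.

## 4. Inhomogeneous fields and (3+1) dimensions

### 4.1 Traveling waves

A field $E(\omega t-qx)$ with $|q|<\omega$ is homogeneous in the frame moving with velocity $q/\omega$, and both $E$ and $P$ are boost invariant. All results of Sec. 3 therefore hold with $\omega\to\omega':=\sqrt{\omega^2-q^2}$ and $t\to t':=(\omega t-qx)/\omega'$. The in-vacuum is prepared on the line $t'=0$. The vector $J_5^\mu$ is $(\omega,q)/\omega'$ times Eq. (22) or (23). For $\omega'\gg m$, this sums the spatial derivatives to all orders.

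### 4.2 Slowly varying profiles

Consider the in-vacuum in a field switched on at $t=0$, with $\theta=\partial_t\theta=0$ there. Suppose that for $t\geq0$

$$e^{i\theta}=\sum_nc_n(t,x)e^{-in\omega t},\qquad\left|\partial^j(c_n-\delta_{n0})\right|\le\frac{\lambda_n}{L^j}\quad(j=0,1,2), \tag{33}$$

where $\partial$ is $\partial_t$ or $\partial_x$, $\omega L\ge1$, and now $\lambda:=\sum_n(1+|n|)^2\lambda_n\le\lambda_0$. Suppose also that the frozen coefficients $c_n(0,x_0)$ define a drive of the kind treated in Sec. 3, with condensate $\tilde P(t)$. Appendix C shows that

$$P(t,x_0)=\tilde P(t)+\mathcal O\!\left(\lambda m\,(1+mt)^5\,\frac tL\,\ln\frac{\omega^2L}m\right). \tag{34}$$

Hence Eq. (28) holds locally, even for $mt\gg1$, if $L$ is large enough. The right- and left-handed densities then follow from $D_\pm N_{\rm R/L}=\pm(eE/2\pi+mP)$.

An example is the standing wave $2eE=(\omega^2z+\partial_x^2z)\cos\omega t$ with a slowly varying $z(x)$. For it, $\theta=\frac12[z(x-t)+z(x+t)]-z(x)\cos\omega t$.

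### 4.3 Parallel electric and magnetic fields

In (3+1) dimensions with a constant $B$ parallel to $E(t)$, the Hamiltonian is $H=(p_3-eA^3)\alpha_3+m\beta+H_\perp$. The operators $\alpha_3$, $\beta$ and $H_\perp$ anticommute with one another.

On the higher Landau levels, the unitary operator $i\alpha_3\beta H_\perp/|H_\perp|$ commutes with $H(t)$ and anticommutes with $\gamma_5$ and $i\beta\gamma_5$. These levels thus contribute to neither $J_5^0$ nor $P$ in the in-vacuum, as is familiar from constant fields and linear response [4,8]. The lowest level is the system of Sec. 3, with degeneracy $|eB|/2\pi$ per unit area and $\gamma_5={\rm sgn}(eB)\alpha_3$. Equations (22) and (28), multiplied by $eB/2\pi$, therefore hold in (3+1) dimensions for any $B$.

## 5. Comparison with the perturbative expansions

We begin with the van Vleck expansion. For small $z$, the dressed mass is $m\mathcal J_0(z)\simeq m-m(eE_0)^2/\omega^4$, which reproduces the mass shift of Ref. [6]. The condensate differs, however. At fixed $m$ and $eE_0$, Eq. (32) gives

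$$P_{\rm F}=\frac{m\,eE}{\pi\omega^2}\ln\frac{\omega^2}{m^2}+\mathcal O(\omega^{-3}\ln^2\omega), \tag{35}$$

whereas Eq. (2) has $1$ in place of the logarithm. By Eq. (1), the oscillating $m^2$ term of $J_5^0$ in Eq. (2) lacks the same factor.

The discrepancy comes from expanding the denominators of Eq. (10) in $p/\omega$. That expansion produces the divergent integral $\int dp\,m/\sqrt{p^2+m^2}$, which was subtracted in Ref. [6]. In the exact theory this integral is cut off by the resonance at $|p|\simeq\omega/2$, and it gives the logarithm.

Standard perturbation theory confirms this. For $E\propto e^{-i\omega t}$, the one-loop linear response is [7,8]

$$2mP=-\frac{eE}\pi\int_0^1\frac{m^2\,dy}{m^2-y(1-y)\omega^2-i0}\simeq\frac{2m^2eE}{\pi\omega^2}\left(\ln\frac{\omega^2}{m^2}-i\pi\right). \tag{36}$$

The linearization of Eq. (28) gives the same expression at the driving frequency, including the imaginary part. Equation (28) also shows where linear response ends. The term $-i\pi$ is multiplied by $\mathcal J_0(2m|c_1|t)$, so it decays after a time of order $\omega^2/(m\,eE_0)$.

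Finally, for $mt\ll1$ we have $\mathcal J_0\to1$ and $Q\to-(c_0-1)\ln(e^{\gamma_{\rm E}}mt)$, with $\gamma_{\rm E}$ Euler's constant. This is the regime of the mass expansion [9]. There the sum in Eq. (22) grows without bound, as $m^2t\sum_n{\rm sgn}(n)|c_n|^2$. Its saturation at Eq. (30) requires all orders in $mt$.

## 6. Summary and discussion

We have determined how the topological charge is divided between chirality production and the pseudo-scalar condensate for $\omega\gg m$, to all orders in $eE/\omega^2$ and at all times. Both quantities are fixed by the Fourier coefficients of $e^{i\theta}$, with $\partial_t^2\theta=2eE$. Chirality production dominates, but the mass effect is logarithmically larger than the van Vleck expansion suggests, and it can accumulate into a persistent chirality of order $m$.

The results have definite limits. The field is external, and relaxation and backreaction are not included. The persistent chirality depends on how the state is prepared, as Eqs. (23) and (30) show, and we have treated two preparations only. The time-independent error bound applies to homogeneous fields and traveling waves. For other profiles the bound (34) grows with time, and fields that vary on the Compton scale remain an open problem at $mt\gtrsim1$.

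## Appendix A. Estimates for the Floquet Hamiltonian

For $l\ne n$ we have $|\kappa-l|\ge1/2$ and $\langle n\rangle/|\kappa-l|=\mathcal O(1+|l|)$. For $n\ne0$ we also use $\frac1{\kappa-l}=\frac1\kappa+\frac{l}{\kappa(\kappa-l)}$, together with $|c_n|\le\lambda/n^2$ and $\zeta_0=\mu/2\kappa+\mathcal O(\mu^3/|n|^3)$. Equations (5) and (10) then give

$$\zeta_1,\ \dot\zeta_1=\mathcal O\!\left(\frac{\lambda\mu}{\langle n\rangle}\right),\qquad\zeta_1-\zeta_0h=\mathcal O\!\left(\frac{\lambda\mu}{\langle n\rangle^2}\right). \tag{A.1}$$

A $\delta$ derivative only adds bounded factors such as $1/(\kappa-l)$ or $1/\kappa$, so it preserves these bounds.

By construction, $2i\dot\zeta_1-2\kappa\zeta_1=-\mu(h-h_ne^{-inu})$. For $n\ne0$ we also have $\mu-2k\zeta_0-\mu\zeta_0^2=0$. In every zone, the numerator of $B_\perp$ in Eq. (12) therefore equals

$$\mu c_ne^{-inu}+2(\kappa-k)\zeta_1-\mu(f^*\zeta^2-\zeta_0^2).$$

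The last two terms, and the correction $\mu c_n|\zeta|^2$ from the denominator, are $\mathcal O(\lambda\mu^3/\langle n\rangle^2)$. Next, $B_z$ equals $\delta$ exactly when $h=0$. By Eq. (A.1), switching on $h$ changes each of its terms by $\mathcal O(\lambda\mu^2/\langle n\rangle)$. This proves Eq. (13).

The evolution operator of $\chi$ over one period is within $\mathcal O(\mu)$ of $e^{-i\pi\delta\sigma_z}$. Since $|\delta|\le1/2$, its eigenvalues stay away from $-1$. We write it as $e^{-i\pi\mathbf b\cdot\boldsymbol\sigma}$ using the principal logarithm.

By the Dyson series, $\mathbf b$ is a smooth functional of $\mathbf B(u)$, with uniformly bounded derivatives in the supremum norm. It equals $\mathbf B$ when $\mathbf B$ is static, so $\mathbf b-\mathbf b_0=\mathcal O(\eta_n)$. To sharpen the transverse bound, we replace $B_\perp$ by $\mu c_n$, which changes $\mathbf b$ by $\mathcal O(\mu\eta_n/\langle n\rangle)$. After this replacement, $b_\perp-\mu c_n$ vanishes both when the transverse field is zero and when $B_z\equiv\delta$. It is therefore $\mathcal O(\mu|c_n|\eta_n)$. Thus $\mathbf b$ obeys Eq. (13), and the chain rule gives the same bounds for the $\delta$ derivatives.

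Over one period, the exact rotation and $R_{\mathbf b}(u)$ are both within $\mathcal O(\eta_n)$ of $R_{\mathbf b_0}(u)$. This gives Eq. (14).

## Appendix B. Error bounds uniform in time

### B.1 Initial data and derivation of Eq. (16)

For the in-vacuum and $n\neq0$, inverting Eq. (11) at $u=0$ gives

$$S_\perp(0)=\frac{2\epsilon\zeta_1(1+\zeta\zeta_0)}{(1+|\zeta|^2)(1+\zeta_0^2)}.$$

Because $h(0)=0$, Eq. (A.1) implies $\zeta_1(0)=\mathcal O(\lambda\mu/\langle n\rangle^2)$. For $n=0$ we use Eq. (11) with $\zeta\to-\zeta$, together with $\int d\delta\,|\mathbf s_{\rm vac}-\mathbf S_*|=\mathcal O(\mu\mathcal L)$. In all zones,

$$\mathbf S(0)=\mathbf S_0+\left(2\epsilon\zeta_1(0),0\right)+\mathbf r,\qquad\int d\delta\,|\mathbf r|=\mathcal O\!\left(\frac{\lambda\mu^2\mathcal L}{\langle n\rangle^2}\right). \tag{B.1}$$

Rotations preserve length, so $\mathbf r$ remains negligible at all times.

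Splitting the evolution into whole periods and one remaining fraction gives

$$|\mathbf S(u)-\mathbf S_*|\le|\mathbf S(0)-\mathbf S_*|+\frac{2|b_\perp|}{|\mathbf b|}+2\pi\sup|B_\perp|.$$

Both $|b_\perp|$ and $|B_\perp|$ are $\mathcal O(\rho_n)$, where $\rho_0:=\mu$ and $\rho_n:=\lambda\mu/n^2$ otherwise. Since $\partial_\delta b_z\ge1/2$, the last two terms integrate to $\mathcal O(\rho_n\ln(1/\rho_n))$.

For the in-vacuum, the first term obeys Eq. (16) by Eq. (B.1). For the Floquet vacuum it is at most $2|b_\perp|/|\mathbf b|$, except on an interval of length $\mathcal O(\eta_0)$ in zone $0$. This proves Eq. (16).

The same argument applies to the approximate solutions with $\mathbf b\to\mathbf b_0$. The zones $|n|>1/\mu$ therefore contribute only $\mathcal O(\lambda\mu^2\mathcal L)$ to the error of that substitution.

### B.2 Comparison of two precessions

Let $\mathbf a(\delta)=(a_\perp,\delta)$ with constant $a_\perp$, and let $r:=|b_\perp|^2-|a_\perp|^2$. Suppose that, for a small $\eta$ and throughout a zone,

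$$|\mathbf b-\mathbf a|,\ |\partial_\delta(\mathbf b-\mathbf a)|\le\eta,\qquad|r|,\ |\partial_\delta r|\le\eta^2. \tag{B.2}$$

For a vector function $\mathbf v(\delta)$, let $\|\mathbf v\|$ be its supremum plus its total variation. We show that, for all $u$,

$$\int d\delta\left[R_{\mathbf b}(u)-R_{\mathbf a}(u)\right]\mathbf v=\mathcal O\!\left(\|\mathbf v\|\,\eta\ln\frac1\eta\right). \tag{B.3}$$

The interval $|\delta|\le4\eta$ contributes $\mathcal O(\|\mathbf v\|\eta)$. Outside it, $|b_z|\ge3|\delta|/4\geq3\eta$, and we can define

$$y(\delta):=b_z\sqrt{1+r/b_z^2}.$$

This variable satisfies

$$|\mathbf a(y)|=|\mathbf b(\delta)|,\qquad|y-\delta|\le2\eta,\qquad\frac{dy}{d\delta}=\frac{b_z\partial_\delta b_z+\partial_\delta r/2}{y}=1+\mathcal O\!\left(\eta+\frac{\eta^2}{\delta^2}\right).$$

The rotations $R_{\mathbf b(\delta)}(u)$ and $R_{\mathbf a(y)}(u)$ thus have exactly the same angle, and their axes differ by $\mathcal O(\eta/|\delta|)$. By Rodrigues' formula they differ by $\mathcal O(\eta/|\delta|)$ for every $u$. This integrates to $\mathcal O(\eta\ln(1/\eta))$.

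It remains to replace $\mathbf v(\delta)$ by $\mathbf v(y)$, with $\mathbf v$ continued as a constant outside the zone, to replace $d\delta$ by $dy$, and to restore the range of integration. Each step costs $\mathcal O(\|\mathbf v\|\eta)$, which proves Eq. (B.3).

### B.3 Derivation of Eq. (18)

Let $|n|\le1/\mu$. Dropping $M(u)$ in Eq. (14) costs $\mathcal O(\eta_n)$. We treat the terms of Eq. (B.1) in turn.

1. For $\mathbf S_0$ with $n\ne0$, take $\mathbf a=\mathbf b_0$. Equation (13) and $\mu^2|c_n|\le\eta_n$ give $r,\partial_\delta r=\mathcal O(\eta_n^2)$. Hence Eq. (B.2) holds with $\eta$ a multiple of $\eta_n$, and the error is $\mathcal O(\eta_n\mathcal L)$.

2. For $\mathbf S_0$ with $n=0$, write $\mathbf s_{\rm vac}=-\hat{\mathbf b}_0+\mathbf v$. For the first part,
$$|R_{\mathbf b}\hat{\mathbf b}_0-\hat{\mathbf b}_0|\le2|\hat{\mathbf b}-\hat{\mathbf b}_0|=\mathcal O\left(\min(1,\eta_0/|\delta|)\right),$$
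which integrates to $\mathcal O(\eta_0\mathcal L)$. The second part has $\|\mathbf v\|=\mathcal O(|c_0-1|)=\mathcal O(\lambda)$. This is immediate for $|c_0-1|>1/2$. Otherwise it follows because $\mathbf v$ vanishes at infinity and $\partial_k\mathbf v=\mathcal O(|c_0-1|\,\mu/(k^2+\mu^2))$. Equation (B.2) holds for $\mathbf a=\mathbf b_0$ with $\eta$ a multiple of $\mu^2$, so this part also gives $\mathcal O(\eta_0\mathcal L)$.

3. For $\mathbf v=(2\epsilon\zeta_1(0),0)$, we have $\|\mathbf v\|=\mathcal O(\lambda\mu/\langle n\rangle^2)$. Take $\mathbf a=(0,\delta)$, for which Eq. (B.2) holds with $\eta$ a multiple of $\mu$. The error is $\mathcal O(\lambda\mu^2\mathcal L/\langle n\rangle^2)$.

For the Floquet vacuum, $R_{\mathbf b}$ leaves $\mathbf S(0)$ fixed. Replacing $\mathbf b$ by $\mathbf b_0$ in Eq. (15) changes it by $\mathcal O(\min(1,\eta_n/|\delta|))$, which again integrates to $\mathcal O(\eta_n\mathcal L)$.

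For both states the total error is $\sum_{|n|\le1/\mu}\mathcal O(\eta_n\mathcal L)=\mathcal O(\lambda\mu^2\mathcal L^2)$, as claimed.

## Appendix C. Derivation of Eq. (34)

Let $G:=1+mt$. All bounds refer to the backward light cone of $(t,x_0)$, and a tilde marks the frozen drive.

We first bound the growth of solutions of Eq. (3) by the light-cone argument of Ref. [18]. Charge conservation gives

$$2\int_0^tds\,|\phi_{\rm L}(t-s,x-s)|^2\le\int_{x-t}^{x+t}dy\,|\phi(0,y)|^2.$$

Integrating Eq. (3) along this ray and using the Cauchy–Schwarz inequality gives $|\phi_{\rm R}|\le G\sup|\phi(0,\cdot)|$, and likewise for $\phi_{\rm L}$. By Duhamel's formula, a source term $j$ changes the solution by $\mathcal O(Gt\sup|j|)$.

Let $\omega_p=\sqrt{p^2+m^2}$ and $\nu_\pm=\omega_p\pm p$. We write $\phi=e^{i\omega_pt+ipx}(v+\xi)$, where the real unit spinor $v$ obeys $\nu_+v_{\rm R}=-mv_{\rm L}$. Then

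$$(D_++i\nu_+)\xi_{\rm R}=-im(hv_{\rm L}+f\xi_{\rm L}),\qquad(D_-+i\nu_-)\xi_{\rm L}=-im(h^*v_{\rm R}+f^*\xi_{\rm R}).$$

Let $\xi^{(1)}$ be the solution with $\xi$ omitted on the right-hand sides. Along a ray, the size and the variation of $c_n-\tilde c_n$ are $\mathcal O(\lambda_nt/L)$. One integration by parts gives $\tilde\xi^{(1)}=\mathcal O(g_p)$ and $\xi^{(1)}-\tilde\xi^{(1)}=\mathcal O(g_pt/L)$, where

$$g_p:=m\sum_n\lambda_n\left[|v_{\rm L}|\min\!\left(t,\frac1{|\nu_+-n\omega|}\right)+|v_{\rm R}|\min\!\left(t,\frac1{|\nu_-+n\omega|}\right)\right].$$

Unitarity of the frozen evolution gives $\tilde\xi=\mathcal O(Gg_p)$. The difference $(\xi-\tilde\xi)-(\xi^{(1)}-\tilde\xi^{(1)})$ then solves the full equation with a source $\mathcal O(mGg_pt/L)$, so $\xi-\tilde\xi=\mathcal O(G^3g_pt/L)$. The two integrands of Eq. (4) therefore differ by

$$\mathcal O\!\left[\left(G^4g_p+\frac{\lambda m}{\omega_p}\right)\frac tL\right].$$

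For $p>0$ we have $d\nu_+\ge dp$ and $|v_{\rm R}|\le m/\omega_p$, with the mirror statements for $p<0$. With $p_0:=\omega^2L$, it follows that $\int_{|p|<p_0}dp\,g_p=\mathcal O(\lambda mG\ln(p_0/m))$. This range contributes the error stated in Eq. (34).

For $p>p_0$, we compare $v+\xi$ with the spinor $\left(v_{\rm R}(f+iD_+f/\nu_+),\,v_{\rm L}\right)$. It has the correct initial value and solves the equations up to a source $\mathcal O(\lambda m\omega^2/p^2)$. Since $D_+f=\mathcal O(\lambda\omega^2t)$, we obtain

$$v+\xi=(fv_{\rm R},v_{\rm L})+\mathcal O(\lambda Gm\omega^2t/p^2).$$

The leading spinor does not contribute to Eq. (4), so the integrand is $\mathcal O(\lambda G^2m\omega^2t/p^2)$. The same holds for $p<-p_0$ and for the frozen drive. These tails contribute $\mathcal O(\lambda mG^2t/L)$, which completes the derivation.
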